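# Comparing walks on dynamical percolation via Peskun orderings, with an application to monotonicity of the speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diffusion constant of random walk on dynamical percolation on $\mathbf Z^d$ is strictly increasing in both the refresh rate and the edge density, answering a question of Peres, Stauffer and Steif. The proof passes a Peskun ordering through a limit of processes with bounded rates. It also establishes the monotonicity of the speed conjectured by Gu, Jiang, Peres, Shi, Wu and Yang, on regular trees and on every nonamenable unimodular transitive graph of negative type. We then show that their conjecture fails in general, by constructing a Cayley graph on which faster refreshing makes the walker slower.

## 1. Introduction

Random walk on dynamical percolation, introduced by Peres, Stauffer and Steif [18], is a basic model of motion through a changing medium. Each edge of a transitive graph $G$ is refreshed at rate $\mu$, and is then declared open with probability $p$. At rate 1, a walker chooses a uniform neighbouring edge and crosses it if it is open. The walker $X_t$ starts at a vertex $o$, and the edges start in equilibrium. On $\mathbf Z^d$, its progress is measured by the diffusion constant
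$$\sigma^2(p,\mu)=\lim_{t\to\infty}\frac{\mathbf E|X_t|^2}{d\,t},$$
which is the variance in the invariance principle of [18]. On a nonamenable graph, it is measured by the speed
$$v(p,\mu)=\lim_{t\to\infty}t^{-1}\,\mathbf E\operatorname{dist}(o,X_t).$$

A natural question is whether these quantities are *monotone* in the parameters. It was raised for $\mathbf Z^d$ at the end of [18]. In their study of nonamenable unimodular transitive graphs, Gu, Jiang, Peres, Shi, Wu and Yang [6] conjectured that the speed is monotone in both $\mu$ and $p$. They noted that the speed on static percolation would then be a lower bound for every $\mu$. There is no evident coupling, since an extra open edge may lead the walker backwards or into a dead end.

The orders of magnitude are known away from the critical point: as $\mu\to0$, both quantities are of order $\mu$ below it and of order 1 above it [6, 7, 18]. Hermon and Sousi [8] compared hitting and mixing times with those of simple random walk, up to multiplicative factors. For walks with no random environment, Lyons and White [13] proved that the speed is monotone in the jump rates on Coxeter groups, but not on all Cayley graphs. None of these results decides the question above.

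Exact comparisons of a similar kind are familiar in Markov chain Monte Carlo. By the theorem of Peskun [19] and Tierney [22], raising the off-diagonal transition probabilities of a reversible chain lowers all of its asymptotic variances. Roberts and Rosenthal [20] carried this ordering over to diffusions. They ordered a sequence of approximating chains, and then used a bound uniform along the sequence to pass to the limit.

We follow that strategy in Section 2, and obtain (Theorem 1) an ordering for the asymptotic variance of the walker's displacement, measured in an arbitrary Hilbert space. The ordering is expressed by a variational formula of a standard type [2, 3, 9, 21]. Hilbert space embeddings have been used before to bound speeds; see, for example, [16]. The point here is that distance on a tree *is* a squared Hilbert norm, so that the speed is itself an asymptotic variance.

In Section 3, we deduce monotonicity in both parameters on $\mathbf Z^d$ (Theorem 5), and on trees and all other graphs of negative type (Theorem 6). Finally, we prove (Theorem 7) that on general nonamenable Cayley graphs the speed need not be monotone in $\mu$.

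## 2. Comparison of mean squared displacements

Let $G$ be a connected transitive graph with vertex set $\mathcal X$ and finite degree $D$. Write $\omega_e\in\{0,1\}$ for the state of the edge $e$. It will be convenient to let the walker cross an open edge $xy$ at a general rate $c_{xy}=c_{yx}>0$; the *standard* model has $c\equiv1/D$. We also allow $\mu=0$, which is static percolation.

We measure displacement by a kernel $\psi:\mathcal X^2\to[0,\infty)$, and we assume:

**(A1)** A group $\Gamma$ of automorphisms acts transitively on $G$, preserves $c$, and satisfies the mass-transport principle. That is, $\sum_yF(o,y)=\sum_yF(y,o)$ for every $\Gamma$-invariant $F\ge0$.

**(A2)** The kernel $\psi$ is $\Gamma$-invariant and of *negative type*. That is, $\psi(x,y)=\|u(x)-u(y)\|^2$ for some map $u$ from $\mathcal X$ to a real Hilbert space $\mathcal H$.

Assumption (A1) is unimodularity, and holds for all Cayley graphs [11, Chapter 8]. By Schoenberg's theorem, a symmetric kernel vanishing on the diagonal is of negative type if and only if $\sum a_xa_y\psi(x,y)\le0$ for all finitely supported $a$ with $\sum a_x=0$.

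Set
$$m(t)=\mathbf E\,\psi(o,X_t),\qquad V(p,\mu)=\lim_{t\to\infty}m(t)/t .$$
We shall see that the limit exists. Let $V_*=V(1,\mu)$ be its value for simple random walk.

**Theorem 1.** *Consider the standard model, and assume* (A1) *and* (A2)*. Then:*

(a) *$V(p,\mu)$ is a continuous, concave, nondecreasing function of $\mu\in[0,\infty)$.*

(b) *$V(p,\mu)/p$ is a nondecreasing function of $p\in(0,1]$.*

(c) *For $\mu>0$, with $k=2(1-p)/D$,*
$$pV_*\Bigl(1-\frac{k}{\mu+k}\Bigr)\le V(p,\mu)\le pV_*\Bigl(1-\frac{k}{\mu+2}\Bigr).$$

*If $V_*>0$, then $V$ is strictly increasing in $\mu$ for each $p\in(0,1)$, and strictly increasing in $p$ for each $\mu>0$.*

### 2.1. Proof of Theorem 1

Lemmas 2–4 below hold for general rates $c$.

Since infinitely many edges are being refreshed, we first approximate by processes with bounded rates. Let $E_n(x)$ be the set of edges with both ends within distance $n$ of $x$. In the *$n$th process*, an edge is refreshed only while it belongs to $E_n(X_t)$. This is a pure jump process on pairs $(\omega,x)$. It is reversible with respect to the product of the percolation measure and counting measure. Let $m_n(t)$ be its mean displacement.

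The proof of the following lemma is postponed to the end of Section 3.

**Lemma 2.** *We have $m_n(t)\to m(t)$ for each $t$, and $m_n(t)\le C(t+t^2)$ with $C$ independent of $n$.*

We may suppose that the vectors $u(x)-u(y)$ span a dense subspace of $\mathcal H$. Since $\psi$ is invariant, each $\gamma\in\Gamma$ then defines an orthogonal map $\pi_\gamma$ by
$$\pi_\gamma(u(x)-u(y))=u(\gamma x)-u(\gamma y).$$
Let $\mathcal F$ be the Hilbert space of $\mathcal H$-valued functions $f(\omega,x)$ which satisfy $f(\gamma\omega,\gamma x)=\pi_\gamma f(\omega,x)$, with norm $\|f\|^2=\mathbf E\|f(\omega,o)\|^2$. We call $f$ *deterministic* if it does not depend on $\omega$.

Write $\nabla f(x,y)=f(\omega,y)-f(\omega,x)$, and let $\omega^e$ be $\omega$ with the edge $e$ resampled. Define
$$\mathcal W(f)=\sum_{y\sim o}c_{oy}\,\mathbf E\bigl[\omega_{oy}\|\nabla u(o,y)+\nabla f(o,y)\|^2\bigr],$$
$$\mathcal D(f)=\sum_e\mathbf E\|f(\omega^e,o)-f(\omega,o)\|^2 .$$
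Let $\mathcal D_n$ be the second sum restricted to $e\in E_n(o)$.

Raising $\mu$ raises the off-diagonal rates of the $n$th process. The next lemma gives the corresponding Peskun ordering in explicit form.

**Lemma 3.** *The function $m_n$ is concave, and for $\lambda>0$,*
$$\lambda^2\int_0^\infty e^{-\lambda t}m_n(t)\,dt=\min_{f\in\mathcal F}Q_n(f),\qquad Q_n(f):=\mathcal W(f)+\mu\mathcal D_n(f)+2\lambda\|f\|^2 .$$

*Proof.* Let $\Phi(\omega,x,\omega',y)$ be $\Gamma$-invariant and integrable along the process. Apply the mass-transport principle to
$$F(x,y)=\mathbf E_x[\Phi(\omega_0,x,\omega_t,y);X_t=y],$$
and use reversibility. This gives
$$\mathbf E\,\Phi(\omega_0,o,\omega_t,X_t)=\mathbf E\,\Phi(\omega_t,X_t,\omega_0,o).\tag{1}$$
In particular, the generator $L$ of the $n$th process is a bounded self-adjoint operator on $\mathcal F$, and
$$2\langle f,-Lf\rangle=\sum_{y\sim o}c_{oy}\,\mathbf E\bigl[\omega_{oy}\|\nabla f(o,y)\|^2\bigr]+\mu\mathcal D_n(f).$$

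Let $\varphi(\omega,x)=\sum_{y\sim x}c_{xy}\omega_{xy}\nabla u(x,y)$ be the local drift, which belongs to $\mathcal F$. Let $\alpha=p\sum_{y\sim o}c_{oy}\psi(o,y)$. Applying the generator to $\|u(x)-u(o)\|^2$, and then using (1), we obtain
$$\begin{aligned}m_n'(t)&=\alpha+2\,\mathbf E\langle\varphi(\omega_t,X_t),u(X_t)-u(o)\rangle\\&=\alpha-2\,\mathbf E\langle\varphi(\omega_0,o),u(X_t)-u(o)\rangle\\&=\alpha-2\int_0^t\langle\varphi,e^{sL}\varphi\rangle\,ds .\end{aligned}$$
The integrand is nonnegative, so $m_n$ is concave. Moreover,
$$\begin{aligned}\lambda^2\int_0^\infty e^{-\lambda t}m_n(t)\,dt&=\alpha-2\langle\varphi,(\lambda-L)^{-1}\varphi\rangle\\&=\min_f\bigl\{\alpha-4\langle\varphi,f\rangle+2\langle f,(\lambda-L)f\rangle\bigr\}.\end{aligned}$$
Finally, mass transport shows that the cross term in $\mathcal W(f)$ equals $-4\langle\varphi,f\rangle$. The expression in braces is therefore $Q_n(f)$. ∎

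We now pass to the limit. The term $2\lambda\|f\|^2$ supplies the control uniform in $n$ which in [20] comes from a spectral gap.

**Lemma 4.** *The limit $V(p,\mu)$ exists, and*
$$V(p,\mu)=\inf_{f\in\mathcal F}\{\mathcal W(f)+\mu\mathcal D(f)\},\tag{2}$$
*where the second term is omitted if $\mu=0$.*

*Proof.* By Lemmas 2 and 3, $m$ is concave with $m(0)=0$. Hence $m(t)/t$ decreases to a limit $V$, and
$$V_\lambda:=\lambda^2\int_0^\infty e^{-\lambda t}m(t)\,dt\to V\quad\text{as }\lambda\downarrow0 .$$

Fix $\lambda$, and let $Q$ be the increasing limit of the $Q_n$. By dominated convergence, $\min Q_n\to V_\lambda$, so $V_\lambda\le\inf Q$.

Conversely, the minimisers $f_n$ satisfy $2\lambda\|f_n\|^2\le Q_n(0)=\alpha$, so a subsequence has a weak limit $f$. Each $Q_j$ is convex and continuous, hence weakly lower semicontinuous. Along the subsequence,
$$Q_j(f)\le\liminf_nQ_j(f_n)\le\lim_nQ_n(f_n)=V_\lambda .$$
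Letting $j\to\infty$ gives $V_\lambda=\inf Q$. Taking the infimum over $\lambda>0$ gives (2). ∎

We return to the standard model, and prove the three parts of Theorem 1 in turn.

**Part (a).** By (2), $V$ is an infimum of nondecreasing affine functions of $\mu$. It is therefore concave and nondecreasing, and continuous for $\mu>0$.

Any $f\in\mathcal F$ is the limit of its conditional expectations given the edges of $E_n(x)$, and these have $\mathcal D<\infty$. Since $\mathcal W$ is continuous on $\mathcal F$, it follows that $V(p,\mu)\to V(p,0)$ as $\mu\downarrow0$.

**Part (b).** Let $q<p<1$. Let $\partial_ef$ be the value of $f$ with $e$ open minus its value with $e$ closed, so that
$$\mathcal D(f)=2p(1-p)\sum_e\mathbf E\|\partial_ef(\omega,o)\|^2 .$$
Obtain $\tilde\omega$, of density $q$, by keeping each open edge of $\omega$ independently with probability $q/p$. Given $f$, put $\tilde f(\tilde\omega,x)=\mathbf E[f(\omega,x)\mid\tilde\omega]$. We use tildes for the functionals at density $q$.

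Jensen's inequality and $\mathbf E[\tilde\omega_e\mid\omega]=(q/p)\omega_e$ give
$$\widetilde{\mathcal W}(\tilde f)\le(q/p)\,\mathcal W(f).$$
Also,
$$\partial_e\tilde f=\frac{1-p}{1-q}\,\mathbf E[\partial_ef\mid\tilde\omega_{e'},\,e'\ne e],$$
and so
$$\widetilde{\mathcal D}(\tilde f)\le\frac{q(1-p)}{p(1-q)}\,\mathcal D(f)\le\frac qp\,\mathcal D(f).$$
Thus $V(q,\mu)\le(q/p)V(p,\mu)$. For $p=1$, the same inequality follows by using only deterministic $f$ in (2).

**Part (c).** We may assume $p<1$. For the lower bound, fix $f$, and for $e=oy$ put
$$g_y=\nabla u(o,y)+\mathbf E\nabla f(o,y),\qquad \xi_y=\mathbf E\,\partial_ef(\omega,y)-\mathbf E\,\partial_ef(\omega,o).$$
Given $\omega_e=1$, the mean of $\nabla u(o,y)+\nabla f(o,y)$ is $g_y+(1-p)\xi_y$.

Keeping only the edges at $o$ in $\mathcal D$, and using Jensen's inequality and mass transport, we have
$$\mathcal D(f)\ge p(1-p)\sum_{y\sim o}\bigl(\|\mathbf E\,\partial_{oy}f(\omega,o)\|^2+\|\mathbf E\,\partial_{oy}f(\omega,y)\|^2\bigr)\ge\frac{p(1-p)}2\sum_{y\sim o}\|\xi_y\|^2 .$$
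Hence
$$\begin{aligned}\mathcal W(f)+\mu\mathcal D(f)&\ge p\sum_{y\sim o}\Bigl(\frac{\|g_y+(1-p)\xi_y\|^2}{D}+\frac{\mu(1-p)}2\|\xi_y\|^2\Bigr)\\&\ge\frac{p\mu}{\mu+k}\cdot\frac1D\sum_{y\sim o}\|g_y\|^2,\end{aligned}$$
where the last step minimises over $\xi_y$. Since $\mathbf Ef$ is deterministic, (2) with $p=1$ shows that $D^{-1}\sum_y\|g_y\|^2\ge V_*$.

For the upper bound, let $f_0$ be deterministic. Put $g=\nabla u+\nabla f_0$ and $W_0=D^{-1}\sum_{y\sim o}\|g(o,y)\|^2$. Define
$$f_1(\omega,x)=D^{-1}\sum_{y\sim x}(\omega_{xy}-p)\,g(x,y),$$
so that $\|f_1\|^2=p(1-p)W_0/D$. Expanding as in Lemma 3,
$$\mathcal W(f_0+\tau f_1)+\mu\mathcal D(f_0+\tau f_1)\le pW_0-4\tau\|f_1\|^2+(4+2\mu)\tau^2\|f_1\|^2 .$$
Take $\tau=1/(\mu+2)$, and let $W_0\downarrow V_*$. This gives the upper bound.

Finally, suppose $V_*>0$ and $0<p<1$. By (c), $V$ tends to $pV_*$ as $\mu\to\infty$, but never attains that value. A concave nondecreasing function with this property is strictly increasing. Strict monotonicity in $p$ follows from (b), since $V>0$ by (c). This proves Theorem 1. ∎

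## 3. Diffusion constants and speeds

Applying Theorem 1 on $\mathbf Z^d$, with $\psi(x,y)=|x-y|^2$ and $V_*=1$, answers the question of [18].

**Theorem 5.** *For every $d\ge1$, the diffusion constant $\sigma^2(p,\mu)$ is strictly increasing in $p$ for each $\mu>0$. For each $p\in(0,1)$, it is strictly increasing and concave in $\mu$. It tends to the static value $\sigma^2(p,0)$ as $\mu\downarrow0$, and to $p/d$ as $\mu\to\infty$.*

We say that a graph is of negative type if its graph distance is. Every tree is of negative type: take $u(x)$ to be the indicator of the set of edges on the path from $o$ to $x$. So are the standard Cayley graphs of Coxeter groups [1], and the class is closed under Cartesian and free products. Simple random walk on a nonamenable graph has positive speed, so Theorem 1 with $\psi=\operatorname{dist}$ gives the following.

**Theorem 6.** *Let $G$ be a nonamenable unimodular transitive graph of negative type, such as a regular tree of degree $D\ge3$. Then $v(p,\mu)$ is strictly increasing in $p$ for each $\mu>0$. For each $p\in(0,1)$, it is strictly increasing and concave in $\mu$, and*
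$$\inf_{\mu>0}v(p,\mu)=v(p,0).$$

**Remark.** The static speed is thus a lower bound, as anticipated in [6], and it is the best bound which does not depend on $\mu$. On the $D$-regular tree it is explicit. Let $s$ be the largest solution in $[0,1]$ of $1-s=(1-ps)^{D-1}$. The Galton–Watson speed formula of [12], with time changed to our clock, gives
$$v(p,0)=\frac sD\bigl[2((D-1)p-1)-(D-2)ps\bigr].$$
This is of order $(p-p_c)^3$ as $p\downarrow p_c$.

Some hypothesis on the metric is needed in Theorem 6, as our last result shows.

**Theorem 7.** *There exist a nonamenable Cayley graph, with no loops or multiple edges, and parameters $p\in(0,1)$ and $0<\mu_1<\mu_2$, such that*
$$v(p,\mu_1)>v(p,\mu_2).$$

### 3.1. Proof of Theorem 7

We work with $p$ close to 1. There the closed edges act, to first order, by lowering the rate of each generator by a proportion which depends on $\mu$. This proportion varies from one generator to another. We shall choose the graph so that the resulting change in the *relative* rates outweighs the overall slowdown.

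We need some notation. Let $\Gamma$ be a group with a finite symmetric generating set, and let $r_s=r_{s^{-1}}>0$ be the rate of the generator $s$. Let $\Delta\ge0$ be the corresponding Laplacian on $\ell^2(\Gamma)$, and set
$$R_\mu(s)=\langle\delta_1-\delta_s,(\mu+\Delta)^{-1}(\delta_1-\delta_s)\rangle .$$

Fix $\psi$ satisfying (A2). Let $\mathcal K$ be the Hilbert space of antisymmetric equivariant fields $w(\omega;x,y)\in\mathcal H$ on oriented edges, with norm
$$\|w\|^2=\tfrac12\sum_sr_s\,\mathbf E\|w(\omega;1,s)\|^2 .$$
Let $g$ be the component of $\nabla u$ orthogonal to all gradients of deterministic functions, and write $g(s)=g(1,s)$. By (2), the value of $V$ at $p=1$ is
$$V_*(r)=\sum_sr_s\|g(s)\|^2 .$$

For symmetric $x=(x_s)$, let $re^{\tau x}$ denote the rates $r_se^{\tau x_s}$. Then
$$\frac{d}{d\tau}V_*(re^{\tau x})\Big|_{\tau=0}=\sum_sr_sx_s\|g(s)\|^2 .\tag{3}$$
Indeed, in $\sum_sr_se^{\tau x_s}\|g(s)+\nabla f(1,s)\|^2$ the cross term is $O(\tau\|\nabla f\|)$, by orthogonality. Minimising over $f$ therefore gains only $O(\tau^2)$.

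The next lemma is a dynamical version of the Clausius–Mossotti formula; see [4, 15] for static versions.

**Lemma 8.** *Suppose that $r\equiv1$, and fix $\mu>0$. As $\varepsilon\downarrow0$,*
$$V(1-\varepsilon,\mu)=V_*-\varepsilon\sum_s\frac{\|g(s)\|^2}{1-R_\mu(s)}+O(\varepsilon^{3/2}).$$

*Proof.* Let $\eta$ denote multiplication by $\eta_e=1-\omega_e$, which is an orthogonal projection on $\mathcal K$.

Decompose $\mathcal F$ and $\mathcal K$ according to degree in the orthogonal expansion in products of the variables $\eta_e-\varepsilon$. The gradient preserves degree, and $\mathcal D(f)=2j\|f\|^2$ for $f$ of degree $j$. Let $\mathcal G$ be the Hilbert space obtained by completing $\{f:\mathcal D(f)<\infty\}$ for the seminorm
$$|f|^2=\|\nabla f\|^2+\tfrac12\mu\mathcal D(f).$$
The gradient extends to a contraction $J:\mathcal G\to\mathcal K$. Put $T=JJ^*$.

On fields of degree $j\ge1$, we have $T=\nabla(j\mu+\Delta)^{-1}\nabla^*$, which has norm at most $\varrho=2D/(2D+\mu)<1$. The degree-zero part of $\eta w$ has norm at most $\varepsilon^{1/2}\|w\|$, by the Cauchy–Schwarz inequality. Hence $\|\eta T\eta\|\le\varrho+\varepsilon$, which is bounded away from 1 for small $\varepsilon$.

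We may replace $\nabla u$ by $g$ in (2). Since $g$ is orthogonal to every gradient,
$$\begin{aligned}\tfrac12V(1-\varepsilon,\mu)&=\inf_{f\in\mathcal G}\bigl\{\|g\|^2+|f|^2-\|\eta g+\eta Jf\|^2\bigr\}\\&=\|g\|^2-\langle\eta g,(1-\eta T\eta)^{-1}\eta g\rangle .\end{aligned}\tag{4}$$

Orient the edges arbitrarily, and let $K(e,e')$ be the kernel of $\nabla(\mu+\Delta)^{-1}\nabla^*$ on square-summable functions of the edges. Then $K(e,e)=R_\mu(e)\le\varrho$ and $\sum_{e'}K(e,e')^2\le1$.

Put $h=g/(1-R_\mu)$, and write $\eta h=\varepsilon h+(\eta-\varepsilon)h$. The first term has norm $O(\varepsilon)$. The second has degree one, and applying $\eta T$ to it gives, at the edge $e$,
$$(1-\varepsilon)R_\mu(e)\,\eta_eh(e)+\eta_e\sum_{e'\ne e}K(e,e')(\eta_{e'}-\varepsilon)h(e').$$
By independence, the last term has mean square at most $\varepsilon^2\max_e\|h(e)\|^2$.

Thus $(1-\eta T\eta)\eta h=\eta g+O(\varepsilon)$ in $\mathcal K$. Since $\|\eta g\|=O(\varepsilon^{1/2})$, the inner product in (4) equals $\varepsilon\langle g,h\rangle+O(\varepsilon^{3/2})$, as required. ∎

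We next find a finite group on which the law of a walk is very sensitive to the ratio of two rates. Consider a group generated by $a$ and $b$, and let $Y_t$ be the walk with rate $\rho$ for $a^{\pm1}$ and rate 1 for $b^{\pm1}$. Let $\zeta$ be an independent exponential time of rate $\kappa$. Write $\nu_\rho$ for the law of $Y_\zeta$, and $\dot\nu=\rho\,\partial_\rho\nu_\rho$.

**Lemma 9.** *For each $M\ge1$, there exist a rational $\rho\in[2,3]$, a number $\kappa\in(0,1/4)$, and a finite group $H_0=\langle a,b\rangle$ in which $1,a^{\pm1},b^{\pm1}$ are distinct, such that $\|\dot\nu\|_1>100M$.*

*Proof.* Consider first the free group on $a$ and $b$. Let $k_s$ be the effective conductance to infinity through a given edge labelled $s$, and let $k_*=2k_a+2k_b$. The series law gives
$$\frac1{k_s}=\frac1{r_s}+\frac1{k_*-k_s}.$$
With $y=k_a/k_b$, it follows that $\rho=y^2(y+2)/(2y+1)$.

The walk converges to an infinite reduced word. The letters of this word form a Markov chain, in which $s$ is followed by $s'\ne s^{-1}$ with probability $k_{s'}/(k_*-k_s)$ [5]. Its stationary law is proportional to $k_s(k_*-k_s)$. The reduced word of $Y_t$ agrees with the limit word except in a tight number of final letters.

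Hence the ratio of the numbers of letters $a^{\pm1}$ and $b^{\pm1}$ in $Y_t$ converges in probability to $y(y+2)/(2y+1)$. This expression is strictly increasing in $y$, and $y$ determines $\rho$. So different values of $\rho$ give different limits.

Let $\rho'=2e^{1/(100M)}$. By the above, $\|\nu_2-\nu_{\rho'}\|_1>3/2$ for small $\kappa$. Free groups are residually finite, so there is a finite quotient $H_0$ into which any prescribed ball injects. If the ball is large, then $\|\nu_2-\nu_{\rho'}\|_1>1$ on $H_0$.

Integrating $\dot\nu$ with respect to $\log\rho$ now shows that $\|\dot\nu\|_1>100M$ for some $\rho\in[2,\rho']$. By continuity, we may take $\rho$ rational. ∎

Given rates $r$ on a generating set, let $\ell(r)$ be the speed of the corresponding walk, without percolation, in the word metric of that set. Write
$$\ell'[x]=\frac d{d\tau}\ell(re^{\tau x})\Big|_{\tau=0}.$$

**Lemma 10.** *There exist a nonamenable group $\Gamma$, positive rational symmetric rates $r$ on a finite generating set, and $M>0$, with the following properties.*

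(i) *The word metric differs by a bounded amount from $\psi_1-\psi_2$, where $\psi_1$ and $\psi_2$ satisfy* (A2).

(ii) *$\ell'[x]<0$ for $x_s=R_M(s)-R_{2M}(s)$.*

*Proof.* **The choice of $M$.** Consider any rates with total $W=\sum_sr_s\le10$. The resolvent identity gives $0\le x_s\le1/M$. Also,
$$\langle\delta_1-\delta_s,\Delta(\delta_1-\delta_s)\rangle=2W+2r_s .$$
Expanding the resolvents therefore gives
$$x_s=\frac1M-\frac{3(W+r_s)}{2M^2}+O(M^{-3}),$$
with an absolute implied constant. We can thus fix $M\ge1$ such that, for all such rates on all groups,
$$0\le x_s\le1/M,\qquad\text{and}\qquad x_b-x_a\ge M^{-2}\ \text{ if }r_a\ge2,\ r_b=1 .\tag{5}$$

**The group.** Take $H_0,\rho,\kappa$ from Lemma 9, and regard $H_0$ as a subgroup of $H=H_0\times\mathbf Z_3$. Let
$$B=\{h\in H_0\setminus\{1,a^{\pm1},b^{\pm1}\}:\dot\nu(h)>0\},\qquad S=H\setminus(B\cup\{1\}).$$
Both sets are symmetric. Since $|S|>|H|/2$, every element of $B$ is a product of two elements of $S$.

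Let $\Gamma=H*\mathbf Z_2$, where $z$ generates the second factor, and use the generating set $S\cup\{z\}$. This group is nonamenable. Define $w$ on $H$ by
$$w(1)=0,\qquad w=2\text{ on }S,\qquad w=3\text{ on }B.$$

For a symmetric function $\phi$ on $H$ with $\phi(1)=0$, let $\psi_\phi(\gamma,\gamma')$ be the sum of $\phi$ over the $H$-syllables of the reduced word of $\gamma^{-1}\gamma'$. The number of letters $z$ in a reduced word differs from the number of $H$-syllables by at most 1. So the word metric differs from $\psi_w$ by at most 1.

We can write
$$\psi_\phi(\gamma,\gamma')=\sum_C\phi\bigl(P_C(\gamma)^{-1}P_C(\gamma')\bigr),$$
where $C$ runs over the left cosets of $H$ and $P_C$ is the nearest-point projection onto $C$. Hence $\psi_\phi$ is of negative type whenever the kernel $\phi(h^{-1}h')$ is. By Schoenberg's criterion, this holds for $\phi_2=3|H|\,\mathbf 1_{h\ne1}$ and for $\phi_1=w+\phi_2$. This proves (i). By (3), it also shows that $\ell'[x]$ exists.

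**The speed.** Each vertex of $H$ carries a branch of the Cayley graph, attached by its $z$-edge. Let $\kappa(r)$ be the effective conductance to infinity of this branch. When watched only on $H$, the walk $X$ on $\Gamma$ is the walk $Y$ on $H$ with rates $r|_H$, killed at rate $\kappa(r)$. Hence $P_H(X_t)$ is eventually constant. Its limit is distributed as $Y_\zeta$, where $\zeta$ is exponential with rate $\kappa(r)$.

Left multiplication by $s\in H$ changes only the leading $H$-syllable of a word, and left multiplication by $z$ changes none. Conditioning on the first step therefore gives
$$\begin{aligned}\frac d{dt}\mathbf E\,\psi_w(1,X_t)&=\sum_{s\in S}r_s\,\mathbf E\bigl[w(sP_H(X_t))-w(P_H(X_t))\bigr]\\&\longrightarrow\sum_{s\in S}r_s\,\mathbf E\bigl[w(sY_\zeta)-w(Y_\zeta)\bigr].\end{aligned}$$
By the backward equation for $Y$ and an integration by parts, the limit equals $\kappa(r)\,\mathbf Ew(Y_\zeta)$. Thus
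$$\ell(r)=\Psi(r|_H,\kappa(r)),\qquad\text{where}\quad\Psi(r|_H,\kappa)=\kappa^2\int_0^\infty e^{-\kappa t}\,\mathbf Ew(Y_t)\,dt .$$

The function $\Psi$ is smooth for $\kappa>0$, even where some rates vanish, and it is homogeneous of degree 1. Let $\Psi'[x]$ be its derivative along $re^{\tau x}$ with $\kappa$ held fixed. Since $0\le w\le3$, differentiation under the integral and Euler's identity give
$$|\kappa\,\partial_\kappa\Psi|\le9\kappa,\qquad|\Psi'[\mathbf 1]|=|\Psi-\kappa\,\partial_\kappa\Psi|\le12\kappa .\tag{6}$$

Suppose that $0\le x\le1/M$. By Rayleigh monotonicity and scaling, $\kappa(r)\le\kappa(re^{\tau x})\le e^{\tau/M}\kappa(r)$ for $\tau\ge0$. Therefore
$$\ell'[x]\le\Psi'[x]+9\kappa(r)/M .\tag{7}$$

**The rates.** Give $a^{\pm1}$ rate $\rho$ and $b^{\pm1}$ rate 1. Give the remaining elements of $S$, which form a set $S'$, a common rational rate $\delta\le1/|S|$.

Consider $\kappa(r)$ as a function of $r_z$. It is continuous, because it is nondecreasing while $\kappa(r)/r_z$ is nonincreasing. It is at most $r_z$. When $r_z=1$, the branch contains a subdivided binary tree, formed from edges labelled $z$, $a$ and $b$, whose resistance is at most 3. So $\kappa(r)\ge1/3$ in that case.

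We can therefore choose a rational $r_z\in(0,1)$ for which $\kappa(r)$ is as close as we please to the value $\kappa$ from Lemma 9. The total rate is at most 10, so (5) applies.

Decompose
$$\Psi'[x]=x_b\,\Psi'[\mathbf 1]-(x_b-x_a)\,\Psi'[\mathbf 1_{\{a,a^{-1}\}}]+\Psi'[(x-x_b)\mathbf 1_{S'}].\tag{8}$$
As $\delta\to0$ and $\kappa(r)\to\kappa$, the last term tends to 0, and
$$\Psi'[\mathbf 1_{\{a,a^{-1}\}}]\to\kappa\sum_hw(h)\dot\nu(h)=\kappa\Bigl(\sum_{h\in B}\dot\nu(h)-2\dot\nu(1)\Bigr).$$
Here we have used $\sum_h\dot\nu(h)=0$.

To bound this limit, put $U=(\kappa+\Delta)^{-1}$ on $H_0$, and let $\Delta_a$ be the part of $\Delta$ coming from $a^{\pm1}$. Then $\dot\nu(h)=-\kappa\,(U\Delta_aU)(1,h)$. As operators, $0\le U\Delta_aU\le U\le1/\kappa$, so $|\dot\nu(h)|\le1$ for every $h$. Only five elements were excluded in the definition of $B$, and so
$$\sum_{h\in B}\dot\nu(h)-2\dot\nu(1)\ge\tfrac12\|\dot\nu\|_1-7\ge43M .$$

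Combining this with (5)–(8), we obtain
$$\ell'[x]\le(12-43+9)\,\kappa/M+o(1).$$
This is negative once $\delta$ is small and $\kappa(r)$ is close to $\kappa$, which proves (ii). ∎

It remains to realise these rates on an unweighted graph.

*Proof of Theorem 7.* Take $\Gamma$, $r$ and $M$ from Lemma 10, and choose an integer $q$ such that every $qr_s$ is an integer. Let $A$ be a power of $\mathbf Z_2$ of large order $N$. Choose sets $J_s=J_{s^{-1}}\subseteq A$ with $|J_s|=qr_s$. Let $G$ be the Cayley graph of $\Gamma\times A$ with generators
$$\{(s,j):s\in S\cup\{z\},\ j\in J_s\}\ \cup\ \{(1,j):j\ne0\}.$$
It is nonamenable, and has no loops or multiple edges. We let the walker cross each open edge at rate 1. This differs from the standard model only by a common rescaling of time and $\mu$.

Each fibre $\{\gamma\}\times A$ is a clique, so distance in $G$ differs by at most 1 from the word metric of $\Gamma$. Pulling $\psi_1$ and $\psi_2$ back to $G$, we therefore have $v=V_1-V_2$, where $V_i$ is the limit in (2) for $\psi_i$.

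For a kernel pulled back from $\Gamma$, the group $A$ acts trivially on $\mathcal H$. Deterministic elements of $\mathcal F$ are then constant on fibres. The field $g_i$ on $G$ is consequently the lift of the corresponding field on $(\Gamma,r)$, and it vanishes on edges within fibres.

We now compute the quantity $R^G_\mu(s,j)$ for $G$. Split $\delta_{(1,0)}-\delta_{(s,j)}$ into its average over fibres and the orthogonal remainder. The Laplacian of $G$ preserves this splitting. It acts as $q\Delta$ on functions constant on fibres, and it is at least $N$ on their orthogonal complement. Hence
$$R^G_\mu(s,j)=\frac{R_{\mu/q}(s)}{qN}+R^\perp_\mu(s,j),$$
where $0\le R^\perp_\mu\le2/N$ and $|R^\perp_\mu-R^\perp_{\mu'}|\le2|\mu-\mu'|/N^2$.

With $\mu_1=qM$ and $\mu_2=2qM$, it follows that
$$\frac1{1-R^G_{\mu_1}(s,j)}-\frac1{1-R^G_{\mu_2}(s,j)}=\frac{x_s}{qN}+O(N^{-2}).$$
Apply Lemma 8 to $\psi_1$ and $\psi_2$, at both refresh rates, and use (3). We obtain
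$$v(1-\varepsilon,\mu_1)-v(1-\varepsilon,\mu_2)=-\varepsilon\Bigl(\frac{\ell'[x]}N+O(N^{-2})\Bigr)+O_N(\varepsilon^{3/2}).$$
Since $\ell'[x]<0$, this is positive if we first take $N$ large and then $\varepsilon$ small. ∎

We close with the proof omitted from Section 2.1.

*Proof of Lemma 2.* Run the original process and the $n$th process from the same initial configuration, with the same refresh clocks, refresh values and attempted jumps. The number $N_t$ of attempted jumps by time $t$ is Poisson, with mean proportional to $t$.

On the event $N_t\le n/2-1$, every edge which either walker can examine lies in $E_n$ of both walkers throughout $[0,t]$. So the two walks agree on this event.

By (A2) and the triangle inequality in $\mathcal H$, both walks satisfy
$$\psi(o,X_t)\le N_t^2\max_{y\sim o}\psi(o,y).$$
This gives the stated bound, and dominated convergence gives $m_n(t)\to m(t)$. ∎

## 4. Discussion

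The monotonicity question of [18] has a positive answer on $\mathbf Z^d$ in every dimension. The conjecture of [6] holds on regular trees and, more generally, under the negative type hypothesis, but it is false for general nonamenable Cayley graphs. The positive results and the counterexample both rest on formula (2). When the metric is a squared Hilbert norm, the speed is a single asymptotic variance and inherits its ordering. In Theorem 7, the speed is a difference of two such variances, and the ordering is lost.

We have not decided whether the speed is monotone in $p$ on every unimodular transitive graph. Our counterexample uses an effect of relative size $1/N$. This can be detected when $\mu$ varies, but when $p$ varies it is dominated by the change in the overall jump rate.

Theorem 1 concerns long-time averages. The proof of Lemma 4 also shows that the mean displacement at an independent exponential time is nondecreasing in $\mu$. We make no claim about fixed times.

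Finally, monotonicity in $\mu$ used only the reversibility of the environment and the linear dependence of its Dirichlet form on $\mu$. We therefore expect the same argument to apply to other reversible environments, such as the dynamical random cluster model of [10]. It would also be interesting to know whether monotonicity holds on natural graphs outside our hypothesis, such as Cayley graphs of infinite groups with property (T), whose invariant kernels of negative type are all bounded [14, 17].
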